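\documentclass{amsart}
\usepackage{amsthm,amssymb}
\title[Properly immersed zero mean curvature surfaces]{%
 Properly immersed zero mean curvature surfaces
 which change type across a light-like line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\HH}{\boldsymbol{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{abstract}
 A zero mean curvature surface in Lorentz-Minkowski $3$-space $\R^3_1$
 can be space-like on one side of a light-like line and time-like on the
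 other, but no properly immersed example has been known.
 We construct properly immersed $C^\infty$ planes with this property, and
 determine exactly which Taylor series along the line occur.
 We then show that no properly immersed example is real analytic, and that
 no example is an entire graph. In fact, an entire zero mean curvature graph
 of class $C^2$ with a space-like point has no degenerate light-like points.
 This answers a question of Akamine, Umehara and Yamada.
\end{abstract}
\maketitle

\section*{Introduction}
Let $(\R^3_1;t,x,y)$ be the Lorentz-Minkowski $3$-space of signature $(-++)$.
A $C^2$-immersion $F\colon M\to\R^3_1$ of a surface without boundary is called
a {\it zero mean curvature} (ZMC) immersion if its mean curvature vanishes at
all space-like and time-like points. Near a point which is not time-like,
it is the graph $t=f(x,y)$ of a solution of
\begin{equation}\tag{$*$}\label{zm}
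    (1-f_y^2)f_{xx} + 2 f_x f_yf_{xy}+(1- f_x^2)f_{yy}=0,
\end{equation}
and its causal type is given by the sign of $B:=1-f_x^2-f_y^2$.
A light-like point is {\it degenerate} if $dB$ vanishes there.
Klyachin \cite{Kl} showed that a degenerate point lies on a light-like line
segment in the surface. Non-degenerate light-like points form null curves,
across which the surface changes type in a way that is well understood
(cf.\ \cite{G}, \cite{Kl} and \cite{fluid}).

The first surfaces which change type across a light-like line were found by
Fujimori, Kim, Koh, Rossman, Shin, Umehara, Yamada and Yang \cite{OJM}.
They proved that a formal solution $y+cyx^3+\cdots$ of \eqref{zm} converges
near the origin. Umehara and Yamada \cite{UY} then obtained all real analytic
germs from the Cauchy-Kovalevski theorem. Hashimoto and Kato \cite{HK} gave
ZMC maps of mixed type which contain an entire light-like line, singular points
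being allowed. Akamine, Umehara and Yamada \cite{AUY1} extended the surfaces of
\cite{OJM} to embedded surfaces containing the entire line; these are not
proper. In \cite[Question 2]{AUY2}, they asked whether an entire ZMC graph of
mixed type can contain degenerate light-like points. This question is listed as
unsolved in \cite{KU}.

The purpose of this paper is to find the global form of the theorem of
\cite{OJM}. We prove the following:
\begin{itemize}
 \item The formal solution of \cite{OJM} is the Taylor series of a properly
       immersed $C^\infty$ ZMC plane which changes type across the entire line.
       We determine all formal solutions with this property
       (Theorem~\ref{thm:main}).
 \item Here $C^\infty$ cannot be replaced by real analytic, not even near a
       single point of the line (Theorem~\ref{thm:analytic}).
 \item The answer to the question in \cite{AUY2} is negative, for graphs over
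       planes of any causal type (Theorem~\ref{thm:graph}).
\end{itemize}
We do not claim that our surfaces are embedded. Whether a properly embedded
example of class $C^\infty$ exists is not decided here.

In Section~\ref{sec:main}, we state the results and reduce the existence
assertion to Proposition~\ref{prop:goal}, which is proved in
Section~\ref{sec:proof}. Our surfaces are analogues, with infinitely many ends,
of the Kobayashi surfaces of \cite{FKKRUY}, from which we take the use of
Weierstrass data whose singular points are all folds.
Sections~\ref{sec:obst} and~\ref{sec:graph} contain the non-existence proofs.

\section{The Main Theorems}\label{sec:main}
Let $L:=\{t=y,\ x=0\}$. We say that a ZMC immersion $F\colon M\to\R^3_1$
{\it changes type across $L$} if it maps a curve $\ell\subset M$
diffeomorphically onto $L$, and some neighborhood of $\ell$ is space-like on one
side of $\ell$ and time-like on the other. The tangent plane along $\ell$ is then
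$\{t=y\}$. So the surface near $\ell$ is a graph $t=f(x,y)=y+O(x^2)$, and $\ell$
consists of degenerate light-like points. If $F$ is of class $C^\infty$, the
{\it Taylor series}
\begin{equation}\label{eq:series}
   \hat f=y+\sum_{j=2}^\infty \frac{b_j(y)}{j}x^j
   \qquad (b_j\in C^\infty(\R))
\end{equation}
of $f$ with respect to $x$ is a formal solution of \eqref{zm}.

\begin{theorem}\label{thm:main}
 A formal solution \eqref{eq:series} of \eqref{zm} is the Taylor series of a
 proper $C^\infty$ ZMC immersion $M\to\R^3_1$ which changes type across $L$
 if and only if either $\hat f=y$ or
 \begin{equation}\label{eq:cond}
    \hat f=y+q(x)+cyx^k+O(x^{k+1}),
 \end{equation}
 where $k\ge3$ is odd, $c\ne0$, and $q$ is a polynomial divisible by
 $x^{(k+3)/2}$. In these cases one can take $M=\R^2$.
\end{theorem}

The series of \cite{OJM} satisfy \eqref{eq:cond} with $k=3$ and $q=0$.
Taking the product with $\R^{n-2}$, as in \cite[Corollary 1.2]{OJM}, we obtain:

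\begin{corollary}
 For each $n\ge2$, there is a proper $C^\infty$ zero mean curvature immersion
 $\R^n\to\R^{n+1}_1$ which changes type across an entire $(n-1)$-dimensional
 light-like plane.
\end{corollary}

The next two theorems limit any strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:analytic}
 Let $p$ be a degenerate light-like point of a proper $C^2$ ZMC immersion.
 If $p$ is a limit of space-like points, then the surface is not real analytic
 on any neighborhood of $p$.
 In particular, none of the surfaces in \cite{OJM} extends to a proper
 $C^2$ ZMC immersion.
\end{theorem}

By an {\it entire graph} we mean a surface which some linear projection
$\R^3_1\to\R^2$ maps diffeomorphically onto $\R^2$.

\begin{theorem}\label{thm:graph}
 An entire ZMC graph of class $C^2$ which has a space-like point has no
 degenerate light-like points.
\end{theorem}

There is a properly embedded real analytic ZMC surface of mixed type with a line
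of degenerate points, both sides of which are time-like
(see \cite[Section 2]{AUY2}). So the assumption on $p$ in
Theorem~\ref{thm:analytic} and the graph assumption in Theorem~\ref{thm:graph}
cannot be dropped.

\medskip
We will mostly use the coordinates $(v,x,u)$, where $v:=t+y$ and $u:=t-y$.
The metric is $dx^2-du\,dv$, and $L$ is the $v$-axis.
For a graph $u=\phi(x,v)$, the ZMC equation is
\begin{equation}\label{eq:null}
   \phi_{vv}+\phi_x\phi_{xv}-\phi_v\phi_{xx}=0,
\end{equation}
and the graph is space-like (resp.\ time-like) where
$\beta:=-4\phi_v-\phi_x^2$ is positive (resp.\ negative).
The relation $\hat f-y=\hat\phi(x,\hat f+y)$ identifies the formal solutions
\eqref{eq:series} with the formal solutions
$\hat\phi=\sum_{j\ge2}\phi_j(v)x^j$ of \eqref{eq:null}, that is, with the
solutions of
\begin{equation}\label{eq:rec}
   \phi_j''=\sum_{m+n=j+2}m(m-n-1)\,\phi_m\phi_n'\qquad (j,m,n\ge2).
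\end{equation}
The condition \eqref{eq:cond} becomes
\begin{equation}\label{eq:cond2}
   \hat\phi=q(x)+\frac c2\,vx^k+O(x^{k+1}).
\end{equation}
If $\phi_2=0$, only indices less than $j$ occur on the right-hand side of
\eqref{eq:rec}. Then $\hat\phi$ is uniquely determined by $\hat\phi(x,0)$ and
$\hat\phi_v(x,0)$, which can be any two formal power series divisible by $x^3$.
Thus Theorem~\ref{thm:main} gives an infinite dimensional family of surfaces.

We recall two classical representation formulas (cf.\ \cite{K}, \cite{fluid}).
For a holomorphic function $g$ and a holomorphic $1$-form $\omega$, the map
\begin{equation}\label{eq:W}
   (v,x,u)=\Re\int(1,g,g^2)\,\omega
\end{equation}
has first fundamental form $(\Im g)^2|\omega|^2$, and is a space-like ZMC
immersion where this is positive. If $\gamma_\pm$ are regular curves with tangent
directions $(1,g_\pm,g_\pm^2)$, then
$\frac12\bigl(\gamma_+(\zeta_+)+\gamma_-(\zeta_-)\bigr)$ is a time-like ZMC
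immersion where $g_+(\zeta_+)\ne g_-(\zeta_-)$.
Setting $(g_+,g_-):=(g,\bar g)$ in the first case, we have in both cases
\begin{equation}\label{eq:tangent}
   \phi_x=g_++g_-,\qquad \phi_v=-g_+g_-,\qquad \beta=-(g_+-g_-)^2.
\end{equation}

The two sides of $L$ are constructed separately.

\begin{proposition}\label{prop:goal}
 Let $\hat\phi$ be a formal solution of \eqref{eq:null} which is zero or
 satisfies \eqref{eq:cond2}. Then there are a simply connected surface $M_+$ with
 boundary $\ell\cong\R$ and a proper $C^\infty$-immersion $M_+\to\R^3_1$, of zero
 mean curvature in the interior, with the following property.
 A neighborhood of $\ell$ is mapped diffeomorphically onto a graph $u=\phi(x,v)$
 over a neighborhood of the $v$-axis in $\{x\ge0\}$, and $\phi$ has Taylor series
 $\hat\phi$. For $x>0$, this graph is time-like if $c>0$ and space-like if $c<0$.
 If $\hat\phi=0$, either type can be prescribed.
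\end{proposition}

This implies the ``if'' part of Theorem~\ref{thm:main}. Indeed, apply the
proposition to $\hat\phi(x,v)$ and to $\hat\phi(-x,v)$, and reflect the second
surface in the plane $\{x=0\}$. The two halves have opposite types near $L$,
because $k$ is odd (or by our choice, if $\hat\phi=0$). They have the same Taylor
series along $L$, so they join to a proper $C^\infty$ ZMC immersion. Its domain is
simply connected and non-compact, and hence is diffeomorphic to $\R^2$.

\section{Proof of Proposition \ref{prop:goal}}\label{sec:proof}
We set $\iota:=1$ in the time-like case, and $\iota:=i=\sqrt{-1}$ in the
space-like case.

\subsection*{A model surface near $L$}
By the Borel-Ritt theorem \cite[\S9]{Wa}, every formal power series is the
asymptotic expansion of a holomorphic function on any given sector with vertex $0$.
If the coefficients are real, symmetrization makes the function real on the
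positive axis. Such expansions can be differentiated termwise on smaller sectors.
When $\hat\phi\ne0$, we choose in this way $P$ and $H$ on
$\{|\arg\zeta|<\pi/3\}$ near $0$ such that
\[
  P\sim\tfrac12\hat\phi_x(\zeta,0),\qquad
  H\sim\iota^2\Bigl(\hat\phi_v(\zeta,0)+\tfrac14\hat\phi_x(\zeta,0)^2\Bigr).
\]
By \eqref{eq:cond2}, $P=O(\zeta^{(k+1)/2})$ and
$H=\frac{|c|}2\zeta^k+O(\zeta^{k+1})$.
When $\hat\phi=0$, we take $P:=0$ and $H:=e^{-2/\zeta}$.
Let $h$ be the square root of $H$ which is positive on the real axis.
In all cases, on $\{0<|\zeta|<\epsilon,\ |\arg\zeta|<\pi/4\}$ with $\epsilon$ small,
\begin{equation}\label{eq:h}
  h\ne0,\qquad |P|\le\tfrac12|h|,\qquad
  h=O(|\zeta|^{3/2}),\qquad h'=O(|\zeta|^{1/2}).
\end{equation}
Moreover, for real $s\to0$ and each $n\ge0$,
\begin{equation}\label{eq:h2}
  (1/h)^{(n)}(s)=O\bigl(s^{-2n}/h(s)\bigr).
\end{equation}

We set $g_\pm:=P\pm\iota h$, and define $\zeta_\pm(s,r)$ by
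$\partial_r\zeta_\pm=\pm\iota h(\zeta_\pm)$ and $\zeta_\pm(s,0)=s$.
Our model is given by Bj\"orling's formula:
\begin{equation}\label{eq:model}
  \Psi_0(s,r):=\Bigl(0,\,s,\,2\int_0^sP\,d\zeta\Bigr)
   +\frac12\sum_\pm\int_0^r(1,g_\pm,g_\pm^2)\bigl(\zeta_\pm(s,\rho)\bigr)\,d\rho.
\end{equation}
Equivalently, with suitable constants of integration,
\begin{equation}\label{eq:gamma}
  \Psi_0=\frac{\gamma_+(\zeta_+)+\gamma_-(\zeta_-)}2,\qquad
  \gamma_\pm:=\int(1,g_\pm,g_\pm^2)\frac{d\zeta}{\pm\iota h},
\end{equation}
since $\frac12(\gamma_+'+\gamma_-')=(0,1,2P)$.
For $\iota=i$, this is \eqref{eq:W} with $g=g_+$ and $\omega=d\zeta/(ih)$.

\begin{lemma}\label{lem:model}
 The map $\Psi_0$ extends smoothly to $\{s=0,\ r\in\R\}$. Near this line, it
 parametrizes a graph $u=\phi(x,v)$ $(x\ge0)$ with Taylor series $\hat\phi$.
\end{lemma}
\begin{proof}
 Fix $R>0$. By \eqref{eq:h}, $\zeta_\pm$ is holomorphic for complex $r$ and $s$ with
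 $|r|<R$, $|\arg s|<\pi/8$ and $|s|$ small, and $\zeta_\pm=s(1+O(|s|^{1/2}))$.
 Let $D:=h\,d/d\zeta$, and write
 \[
   (1,g_\pm,g_\pm^2)=\boldsymbol a\pm\iota h\boldsymbol b,\qquad
   \boldsymbol a:=(1,P,P^2+\iota^2H),\quad \boldsymbol b:=(0,1,2P).
 \]
 Then $\partial_r^{n+1}\Psi_0(s,0)$ equals $\iota^nD^n\boldsymbol a$ for even $n$,
 and $\iota^{n+1}D^n(h\boldsymbol b)$ for odd $n$. Since
 \[
   D^2\psi=H\psi''+\tfrac12H'\psi',\qquad D(h\psi)=H\psi'+\tfrac12H'\psi,
 \]
 these are polynomials in $P$, $H$ and their derivatives. So they are smooth up
 to $s=0$.

 By \eqref{eq:h} and Cauchy's estimate,
 $D^n(1,g_\pm,g_\pm^2)=O(|\zeta|^{n/2})$ for $|\arg\zeta|\le\pi/5$.
 Hence $\Psi_0$ differs from its Taylor polynomial of degree $n$ in $r$ by a
 holomorphic function which is $O(|s|^{n/2})$. By Cauchy's estimate again, the
 derivatives of this remainder of order less than $n/2$ tend to $0$ as $s\to+0$.
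 As $n$ is arbitrary, $\Psi_0$ is smooth up to $s=0$.

 By \eqref{eq:model}, $v=r$, $x=s+O(s^{3/2})$ and $u=O(s^3)$.
 So we get the graph of a smooth solution $\phi=O(x^3)$ of \eqref{eq:null}.
 By \eqref{eq:tangent}, $\phi_x(x,0)=2P$ and $\phi_v(x,0)=\iota^2H-P^2$.
 The uniqueness noted after \eqref{eq:cond2} shows that the Taylor series of
 $\phi$ is $\hat\phi$.
\end{proof}

\subsection*{The time-like case}
Let $\iota=1$. We extend $P$ and $h$ from $(0,\epsilon/2)$ to smooth functions on
$(0,\infty)$ such that $h>0$, $|P|\le h/2$, and $h=1$ near $\infty$.
Then $\Psi_0$ is defined on $M_+:=[0,\infty)\times\R$.
Since $g_+>0>g_-$, it is a time-like immersion for $s>0$. By \eqref{eq:gamma},
\[
  x=\frac12\sum_\pm\int_0^{\zeta_\pm}\Bigl(1\pm\frac Ph\Bigr)d\zeta
   \ge\frac14\max\{\zeta_+,\zeta_-\}\ge\frac s4 .
\]
As $v=r$, the map $\Psi_0$ is proper. This proves the proposition when $\iota=1$.

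\subsection*{The space-like model on a half-plane}
From now on $\iota=i$. Fix a small $s_0>0$, and let $\zeta(\Lambda)$ be the
solution of
\[
   \frac{d\zeta}{d\Lambda}=-\zeta^{-1/4}h(\zeta),\qquad \zeta(0)=s_0 .
\]
By \eqref{eq:h},
\begin{equation}\label{eq:log}
  \frac{d\log\zeta}{d\Lambda}=O(|\zeta|^{1/4}),\qquad
  \frac{d\log h(\zeta)}{d\Lambda}=O(|\zeta|^{1/4}),\qquad
  \frac{d\zeta^{-1/4}}{d\Lambda}=O(1).
\end{equation}
For real $\lambda\to\infty$, the value $s=\zeta(\lambda)$ decreases to $0$,
and therefore
\begin{equation}\label{eq:slow}
   \log s=o(\lambda),\qquad \log h(s)=o(\lambda).
\end{equation}
If $s_0$ is small enough, \eqref{eq:log} shows that $\zeta$ is holomorphic on the
convex domain $\Sigma:=\{\Lambda\in\C\,;\,\operatorname{dist}(\Lambda,[0,\infty))<2\}$,
and that
\begin{equation}\label{eq:ratio}
  \frac{\zeta(\Lambda)}s=1+O(s^{1/4}),\qquad
  \frac{h(\zeta(\Lambda))}{h(s)}=1+O(s^{1/4})\qquad(|\Lambda-\lambda|<2).
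\end{equation}
Consequently, the two functions
\[
   g_0:=P(\zeta)+ih(\zeta),\qquad \kappa_0:=i\zeta^{-1/4}
\]
have positive imaginary part on $\Sigma$. We set
$\omega_0:=d\zeta/(ih)=\kappa_0\,d\Lambda$ and $\Phi_0:=(1,g_0,g_0^2)\,\omega_0$.

The function $W:=\int_0^\Lambda\omega_0$ is injective, since $\Sigma$ is convex and
$\Im\kappa_0>0$. On the real axis, $W(\lambda)=i\tau(s)$, where
$\tau(s):=\int_s^{s_0}d\zeta/h$.
We introduce real coordinates $(s,r)$ on $\{\Im W>0\}$ by $W=r+i\tau(s)$.
The following two facts are immediate from \eqref{eq:ratio}.
\begin{itemize}
 \item[(a)] For fixed $R$ and small $s=\zeta(\lambda)$, the disk
       $|W-i\tau(s)|\le R$ lies in $W(\Sigma)$, and on it
       $\Lambda=\lambda+O(s^{1/4})$.
 \item[(b)] If $\Re\Lambda\to\infty$, then $\Im W\to\infty$. If in addition
       $\Im\Lambda\to\mp\pi/4$, then $r\to\pm\infty$.
\end{itemize}
Since $d\zeta/dW=ih$, the point $(s,r)$ has $\zeta=\zeta_+(s,r)$ when $r$ is bounded
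and $s$ is small. So the model extends to $\Sigma$ as $\Psi_0=\Re\int\Phi_0$.

Let $\HH$ be the upper half-plane. We substitute $\Lambda=\log(1-iz)$, which maps
$\overline{\HH}$ injectively into $\Sigma$. Then $g_0$ is bounded,
$\kappa_0=O(\log(2+|z|))$ by \eqref{eq:log}, and $\omega_0=\kappa_0\,dz/(z+i)$.

\subsection*{Weierstrass data which are real on the real axis}
We now change the data so that the surface folds along the real axis.
Lemma~\ref{lem:disc} in the appendix, applied to $\kappa_0$ and the set $\Z$, gives a
meromorphic function $\kappa$. It has exactly one zero in each interval $(n,n+1)$,
this zero is simple, and there are no other zeros. Let $\xi_0$ be the zero in $(0,1)$,
and $A$ the set of the remaining zeros. Let $g$ be the function obtained by applying
the same lemma to $g_0$ and $A$. We set
\[
  \omega:=\frac{\kappa\,dz}{z-\xi_0},\qquad
  \Phi:=(1,g,g^2)\,\omega,\qquad \mathcal E:=\Z\cup A .
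\]
On $\C\setminus\mathcal E$, the form $\Phi$ is holomorphic and $\omega\ne0$.
Each $e\in\mathcal E$ is a simple pole of $\Phi$. Its residue is a non-zero real
multiple of $(1,g(e),g(e)^2)$ if $e\in\Z$, and of $(0,0,1)$ if $e\in A$.
Since $\Phi$ is real on the real axis, $\Psi:=\Re\int\Phi$ is single-valued on
$\C\setminus\mathcal E$ and satisfies $\Psi(\bar z)=\Psi(z)$.
It is a space-like ZMC immersion on $\HH$, because $\Im g>0$ there.

On the sector $K$ of Lemma~\ref{lem:disc}, we have
$\Phi-\Phi_0=O(|z|^{-2}\log^2|z|)\,dz$. So we can fix the constant of integration
in such a way that
\begin{equation}\label{eq:error}
   \Psi=\Psi_0+\Re\mathcal R,\qquad \mathcal R=O(|z|^{-1/2})\quad\text{on }K,
\end{equation}
where $\mathcal R$ is holomorphic on $\HH$.

Next we extend the surface across the folds in the usual way (cf.\ \cite{fluid}).
On the simply connected domain
\[
  M_+^\circ:=\{(\xi,\sigma)\in\R^2\,;\,\sigma>-\operatorname{dist}(\xi,\mathcal E)^2\},
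\]
we define
\[
  F(\xi,\sigma):=
  \begin{cases}
    \Psi(\xi+i\sqrt\sigma) & (\sigma\ge0),\\[2pt]
    \frac12\bigl(\Psi(\xi+\sqrt{-\sigma})+\Psi(\xi-\sqrt{-\sigma})\bigr) & (\sigma\le0).
  \end{cases}
\]
Near $\sigma=0$, both expressions equal
$\sum_n\Psi^{(2n)}(\xi)(-\sigma)^n/(2n)!$, the derivatives being taken along $\R$.
Thus $F$ is real analytic. Recall that $g'>0$ on each component $I$ of
$\R\setminus\mathcal E$. Hence $F_\xi=\Psi'$ and $F_\sigma=-\Psi''/2$ are linearly
independent at $\sigma=0$. For $\sigma<0$, the points $\xi\pm\sqrt{-\sigma}$ lie in
the same $I$, and $g$ takes different values at them.
So $F$ is a ZMC immersion of $M_+^\circ$.

\subsection*{Smoothness up to $L$}
By (a), the coordinates $(s,r)$ on $\HH=\{\sigma>0\}$ cover a rectangle
$(0,s_R)\times(-R,R)$ for each $R$, and $z\to\infty$ there as $s\to0$.
So we can attach the line $\ell:=\{s=0,\ r\in\R\}$ to $M_+^\circ$, and obtain a
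surface $M_+$ with boundary.

By (a) and \eqref{eq:error}, $\mathcal R=O(e^{-\lambda/2})$ on the disk
$|W-i\tau(s)|\le R+1$. By Cauchy's estimate, each derivative of $\mathcal R$ with
respect to $W$ satisfies the same bound at $W=r+i\tau(s)$ for $|r|\le R$.
On holomorphic functions we have $\partial_r=d/dW$ and
$\partial_s=-ih(s)^{-1}d/dW$. So by \eqref{eq:h2}, each derivative of $\mathcal R$
with respect to $(s,r)$ is
\[
   O\bigl(s^{-N}h(s)^{-N}e^{-\lambda/2}\bigr)
\]
for some $N$. By \eqref{eq:slow}, this tends to $0$ as $s\to0$.
Hence $F$ extends smoothly to $M_+$, and has the same derivatives of all orders as
$\Psi_0$ along $\ell$. By Lemma~\ref{lem:model}, it has the required form near $\ell$.

\subsection*{Properness}
Write $z=\xi_0+\rho e^{i\theta}$. The first component $v$ of $\Psi$ satisfies
\begin{equation}\label{eq:mono}
   \frac{\partial v}{\partial\theta}=\Re(i\kappa)=-\Im\kappa<0\qquad(0<\theta<\pi).
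\end{equation}
By (b) and \eqref{eq:error}, $v\to+\infty$ along the ray $\theta=\pi/4$, and
$v\to-\infty$ along the ray $\theta=3\pi/4$.
So \eqref{eq:mono} yields that, as $z\to\infty$ outside $\mathcal E$,
\begin{equation}\label{eq:infty}
  v\to+\infty\quad\Bigl(0\le\theta\le\frac\pi4\Bigr),\qquad
  v\to-\infty\quad\Bigl(\frac{3\pi}4\le\theta\le\pi\Bigr).
\end{equation}
Since $F|_\ell$ is proper, it suffices to show that a sequence in $M_+^\circ$ on which
$F$ is bounded has a subsequence converging in $M_+$.

Suppose first that $\sigma\ge0$, so that we have points
$z_n\in\overline{\HH}\setminus\mathcal E$. They do not accumulate at $\mathcal E$,
where $|\Psi|\to\infty$. If $z_n\to\infty$, then eventually $z_n\in K$ by
\eqref{eq:infty}. Then $r$ is bounded by \eqref{eq:error}, and $s\to0$ by (b).
So a subsequence converges to a point of $\ell$.

Suppose next that $\sigma<0$, and set $\xi_\pm:=\xi\pm\sqrt{-\sigma}$.
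By \eqref{eq:infty}, the points $\xi_\pm$ lie in finitely many components of
$\R\setminus\mathcal E$, so we may assume that they lie in a fixed one,
$I=(e_1,e_2)$. At most one of $e_1,e_2$ belongs to $A$, and $g$ is increasing on $I$.
So the residues $\boldsymbol n_1,\boldsymbol n_2$ of $\Phi$ at $e_1,e_2$ are linearly
independent. Since
\[
  2F=\boldsymbol n_1\log\bigl((\xi_+-e_1)(\xi_--e_1)\bigr)
    +\boldsymbol n_2\log\bigl((e_2-\xi_+)(e_2-\xi_-)\bigr)+O(1),
\]
the points $\xi_\pm$ stay in a compact subset of $I$.
Thus $F$ is proper, and Proposition~\ref{prop:goal} is proved. \qed

\section{Proof of Theorem \ref{thm:analytic} and of necessity in Theorem \ref{thm:main}}
\label{sec:obst}
Let $F\colon M\to\R^3_1$ be a proper $C^2$ ZMC immersion. The open set on which
$(x,y)$ are local coordinates contains all points which are not time-like.
On this set the surface is locally a graph $t=f(x,y)$, and $V:=\nabla f$ is a
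$C^1$ vector field. Here $\nabla$ and $\Delta$ refer to the metric $dx^2+dy^2$.
The equation \eqref{zm} can be written as
\begin{equation}\label{eq:transport}
   VB=2(\Delta f)B .
\end{equation}
The following is Klyachin's alternative (\cite{Kl}; see also \cite{UY}).
We include a proof which needs only $C^2$-regularity.

\begin{lemma}\label{lem:flow}
 The flow of $V$ preserves the sign of $B$. The orbit $\gamma$ of a light-like point
 $p$ is defined on $\R$, and $(t\circ\gamma)'=1$.
 If $p$ is degenerate, $F\circ\gamma$ is an entire light-like line consisting of
 degenerate points. Otherwise, all points of $\gamma$ are non-degenerate, and
 $(F\circ\gamma)''$ is tangent to the surface and points transversally into the
 time-like side.
\end{lemma}
\begin{proof}
 By \eqref{eq:transport}, the flow multiplies $B$ by a positive continuous function.
 So it preserves the sign of $B$, and also the vanishing of $dB$ at zeros of $B$.
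 Along $\gamma$ we have $|\nabla f|=1$. Thus $(t\circ\gamma)'=1$ and $F\circ\gamma$
 has bounded Euclidean speed, so $\gamma$ is complete by properness.
 In the coordinates $(t,x,y)$, we have $(F\circ\gamma)''=(0,-\frac12\nabla B)$.
 This vector is tangent to the surface, because $\nabla f\cdot\nabla B=0$ along
 $\gamma$ by \eqref{eq:transport}. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
 Suppose that the surface is real analytic near $p$. After a motion, it is there a
 graph $u=\phi(x,v)$ with $p=(0,0)$, $\phi(p)=0$ and $d\phi(p)=0$.
 The curve $\{v=0\}$ is transversal to $V$, so by Lemma~\ref{lem:flow} it contains
 space-like points arbitrarily near $p$. Replacing $x$ by $-x$ if necessary,
 we have $\beta(x,0)=bx^k+\cdots$ with $b>0$. Here $k\ge2$, since $p$ is degenerate.
 On a small disk slit along the negative axis, we set
 \[
   h:=\tfrac12\sqrt{\beta(\zeta,0)},\qquad
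   g:=\tfrac12\phi_x(\zeta,0)+ih,\qquad \omega:=\frac{d\zeta}{ih}.
 \]
 Let $\Psi$ be the map \eqref{eq:W}, normalized so that $\Psi(x)=(0,x,\phi(x,0))$
 for $x>0$. By \eqref{eq:tangent}, it has the same tangent planes as our surface along
 this curve. By uniqueness in the Cauchy-Kovalevski theorem, it parametrizes our
 surface near the positive axis.

 The function $g$ is a convergent power series in $\zeta^{1/2}$. Its leading term is
 $a\zeta^\nu$, where $1\le\nu\le k/2$ and $\Im a\ge0$, and $a$ is real if $\nu<k/2$.
 On the circle $\zeta=\rho e^{i\theta}$, we have
 $\partial_\theta\arg g=\Re(\zeta g'/g)\to\nu$ uniformly as $\rho\to0$.
 Starting at $\theta=0$, where $0<\arg g<\pi$, we move along this circle towards
 whichever of the values $0,\pi$ of $\arg g$ is nearer to $\arg a$.
 Let $\zeta_\rho$ be the first point at which $g$ is real.
 Then $|\arg\zeta_\rho|\to\theta_0$ as $\rho\to0$, where $\theta_0=0$ if $\nu<k/2$,
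 and $\theta_0\le\pi/k$ if $\nu=k/2$. In both cases $(k/2-1)\theta_0<\pi/2$.
 So for small $\rho$, the product of the last two factors in
 \[
    \frac{dg}{\omega}=i\,g\cdot\frac{\zeta g'}{g}\cdot\frac h\zeta
 \]
 has positive real part at $\zeta_\rho$. As $g(\zeta_\rho)$ is real and non-zero,
 \begin{equation}\label{eq:nonreal}
    (dg/\omega)(\zeta_\rho)\notin\R .
 \end{equation}

 We claim that $\Psi$ continues to parametrize open subsets of $M$ along the whole arc
 before $\zeta_\rho$. If this holds before some point of the arc, then by
 Lemma~\ref{lem:lift} the lifted path has a limit in $M$. If that point is not
 $\zeta_\rho$, the limit is a space-like point, by continuity of the tangent plane.
 The surface is real analytic there by elliptic regularity, and the parametrization
 continues by the identity theorem. This proves the claim.

 By Lemma~\ref{lem:lift}, the lifted path also has a limit in $M$ at $\zeta_\rho$.
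 By \eqref{eq:tangent}, the surface near this limit is a $C^2$-graph
 $u=\tilde\phi(x,v)$, and $2\Re g=\tilde\phi_x\circ\Psi$ near the points of the arc
 just before $\zeta_\rho$. Differentiating and passing to the limit, we get
 \[
   2\Re dg=(g\,\tilde\phi_{xx}+\tilde\phi_{xv})\Re\omega\qquad\text{at }\zeta_\rho,
 \]
 since $g(\zeta_\rho)$ is real. A complex linear form is determined by its real part.
 So $dg/\omega$ is real at $\zeta_\rho$, contradicting \eqref{eq:nonreal}.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:main}]
 Let $u=\phi(x,v)$ be the surface near $\ell$. We have
 $\beta=-4(\phi_2'+\phi_2^2)x^2+O(x^3)$. As in \cite{CR} and \cite{AUY1}, the change
 of type forces $\phi_2'+\phi_2^2=0$ on all of $\R$, and so $\phi_2=0$.
 We may assume that the side $x>0$ is time-like. We claim that
 \begin{equation}\label{eq:sign}
    \phi_v(x,0)\ge0\qquad(0<x<\epsilon).
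 \end{equation}

 On $(0,\epsilon)$, we set $P:=\frac12\phi_x(\cdot,0)$,
 $h:=\frac12\sqrt{-\beta(\cdot,0)}>0$ and $g_\pm:=P\pm h$.
 We define $\Psi_0$ on $(0,\epsilon)^2$ by \eqref{eq:gamma} with $\iota=1$.
 Let $\tau'=-1/h$, and use the coordinates $(\mu,r)$ given by
 $\tau(\zeta_\pm)=\mu\mp r$, so that $v=r$.
 Suppose that $g_+(\zeta_+)=g_-(\zeta_-)$ at some point $(\mu_0,r_0)$.
 Then $r_0\ne0$. Consider the characteristic triangle
 \[
   T:=\{(\mu,r)\,;\,0\le r/r_0\le1,\ |\mu-\mu_0|\le|r_0-r|\}.
 \]
 After replacing $(\mu_0,r_0)$ by such a point of $T$ with the least $|r|$, we may
 assume that $g_+>g_-$ on $T$ except at the apex $(\mu_0,r_0)$.
 Along the base $r=0$, the map $\Psi_0$ lifts to $M$ with matching tangent planes.
 Below the apex, the levels of $r$ are non-characteristic.
 So the set of levels up to which this lift extends over $T$ is open, by uniqueness in
 the hyperbolic Cauchy problem, and is closed by Lemma~\ref{lem:lift}.
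 Thus all of $T$ lifts.

 By \eqref{eq:tangent}, the surface near the lift of the apex is again a graph
 $u=\phi(x,v)$. The segment $\mu=\mu_0$ lifts to an integral curve of
 $\partial_v+\frac12\phi_x\partial_x$, on which $\beta$ vanishes at the apex only.
 This is impossible, because \eqref{eq:null} gives the linear equation
 \[
    \beta_v+\tfrac12\phi_x\beta_x=\phi_{xx}\beta .
 \]
 Hence $g_+(\zeta_+)>g_-(\zeta_-)$ on all of $(0,\epsilon)^2$.
 Letting $\zeta_-$ or $\zeta_+$ tend to $0$, we get $g_+\ge0\ge g_-$.
 Now \eqref{eq:sign} follows from \eqref{eq:tangent}.

 On the space-like side $x<0$, we have $-4\phi_v(x,0)>\phi_x(x,0)^2$.
 If $\hat\phi_v(x,0)=0$, this implies $\hat\phi(x,0)=0$, and so $\hat\phi=0$.
 Otherwise, together with \eqref{eq:sign}, it shows that $\hat\phi_v(x,0)$ has odd
 order $k\ge3$, and that $\hat\phi(x,0)$ has order at least $(k+3)/2$.
 By induction, \eqref{eq:rec} gives $\phi_j''=0$ for $j\le k$.
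 So \eqref{eq:cond2} holds.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:graph}
We will show that the space-like part, with reflecting boundary along the
non-degenerate null curves, is parabolic. This gives a contradiction, because it carries
a non-constant positive harmonic function. (For parabolicity arguments on maximal
surfaces, see \cite{FL}.) The idea that a conjugate potential diverges at a degenerate
line is due to \cite{AUY2}, where graphs without non-degenerate light-like points are
treated.

Suppose that the graph has both a space-like point and a degenerate light-like point.
We identify the graph with $\R^2$ by the projection. By Lemma~\ref{lem:flow}, the
degenerate points form a closed union of disjoint, hence parallel, lines.
Let $S$ be a component of the complement which contains a space-like point.
The direction of projection is transversal to the surface, so it spans a time-like plane
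together with a boundary line of $S$. After a motion, this line is $L$, this plane is
$\{x=0\}$, and the projection is $(x,w)$, where $w$ is a linear function of $(t,y)$ with
$w=y$ on $L$. We may also assume that
\[
   S=\{(x,w)\,;\,0<x<d\}\qquad(0<d\le\infty).
\]
We denote by $\Omega$ the set of space-like points in $S$.

\begin{lemma}\label{lem:collar}
 For each $R>0$, there are $\epsilon_R,C_R>0$ such that
 $0<B\le C_Rx^2$ for $0<x\le\epsilon_R$ and $|w|\le R$.
\end{lemma}
\begin{proof}
 Let $T$ be a component of the time-like part of $S$.
 By Lemma~\ref{lem:flow}, near each of its boundary points, $T$ lies on one side of a
 line through that point. By Tietze's theorem (cf.\ \cite[Part IV]{Va}), a connected
 open set with this property is convex. Since $T\ne S$, the boundary $\partial T$
 contains a non-degenerate light-like point, and hence its whole orbit.
 This is a complete curve of non-vanishing curvature. So $T$ is not a strip, and
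 $\partial T$ is connected and equal to this orbit.
 In particular, $\overline T\subset S$.

 Choose $\epsilon>0$ such that $Vw>0$ on $J:=(0,\epsilon]\times\{0\}$.
 An oriented convex curve crosses $\{w=0\}$ in the upward direction at most once.
 So $\partial T$ meets $J$ at most once. If $T$ meets $J$, it follows that
 $T\cap J=(x_1,\epsilon]\times\{0\}$ with $x_1>0$. Hence at most one $T$ meets $J$.
 Each light-like point in the interior of $J$ is a limit of time-like points of $J$.
 So after decreasing $\epsilon$, we have $J\subset\Omega$.

 Near $L$, the surface is a graph $t=f(x,y)$ with $f_x=O(x)$ and $f-y=O(x^2)$,
 locally uniformly in $y$. Follow the orbit of $(\rho,0)\in J$ over a fixed bounded
 time interval, for small $\rho$. Along it, $x$ is comparable with $\rho$, since
 $Vx=f_x$. By \eqref{eq:transport}, $B$ is comparable with its initial value.
 Integrating the identity
 \[
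    V(f-y)=\frac{f_x^2-f_yB}{1+f_y}
 \]
 over unit time, we find that $B=O(\rho^2)$ along the orbit.
 For a suitable time interval and a small $\epsilon_R$, these orbits cover
 $(0,\epsilon_R]\times[-R,R]$.
\end{proof}

\subsection*{The boundary condition}
On $\Omega$ we use the induced metric. In the local coordinates $(x,y)$,
\begin{equation}\label{eq:metric}
  dA=\sqrt B\,dx\,dy,\qquad
  \langle d\psi_1,d\psi_2\rangle
     =\nabla\psi_1\cdot\nabla\psi_2+\frac{(V\psi_1)(V\psi_2)}B .
\end{equation}
Since $dB\ne0$ at the light-like points of $S$, the function $B^{-1/2}$ is integrable
over the part of $\Omega$ in any compact subset of $S$. So $C^1$-functions on $S$ have
finite Dirichlet integral on such a part.

Let $l$ be $x$ or $w$; it is harmonic on $\Omega$.
Let $\psi$ be a bounded, locally Lipschitz function on $\Omega$ which has finite
Dirichlet integral and vanishes outside a compact subset of $S$. Then
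\begin{equation}\label{eq:weak}
   \int_\Omega\langle dl,d\psi\rangle\,dA=0 .
\end{equation}
Indeed, this holds for $\psi\cdot\min\{1,(B/\delta-1)_+\}$, which has compact support in
$\Omega$. By \eqref{eq:transport} and \eqref{eq:metric}, $\langle dl,dB\rangle$ is
bounded on the support of $\psi$. So the derivative of the second factor contributes at
most
\[
  \frac1\delta\int_{\{\delta<B<2\delta\}}|\psi\,\langle dl,dB\rangle|\,dA
  =O(\sqrt\delta),
\]
and \eqref{eq:weak} follows by letting $\delta\to0$.

\subsection*{A conformal coordinate}
We orient $S$ by $dx\wedge dw$, and extend the conjugate differential $-{*dw}$ from
$\Omega$ to $S$ by zero. The extension is locally integrable by \eqref{eq:metric}, and is
closed in the sense of distributions by \eqref{eq:weak}.
So it equals $d\eta$ for some $\eta\in W^{1,1}_{\mathrm{loc}}(S)$.
The function $Y:=w+i\eta$ is anti-holomorphic on $\Omega$, and there
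\begin{equation}\label{eq:eta}
   \eta_x\,dx\wedge dw=|dw|^2\,dA .
\end{equation}
Thus $\eta_x>0$ on $\Omega$, and $\eta_x\ge0$ almost everywhere on $S$.
On almost every line $w=\text{const}$, the function $\eta$ is absolutely continuous, and
hence is injective on the part of this line in $\Omega$.
So $Y\colon\Omega\to\C$ takes almost every value at most once.
Moreover, \eqref{eq:metric}, \eqref{eq:eta} and Lemma~\ref{lem:collar} show that
$x\eta_x$ has a positive lower bound when $|w|\le R$ and $x$ is small. Therefore
\begin{equation}\label{eq:diverge}
   \eta\to-\infty\quad\text{as }x\to0,\text{ uniformly for }|w|\le R .
\end{equation}

\subsection*{The contradiction}
Fix $a\in(0,d)$ such that $\Omega_a:=\Omega\cap\{x<a\}$ is not empty. For $R>1$, we set
\[
   \chi:=\min\Bigl\{1,\Bigl(2-\frac{\log|Y|}{\log R}\Bigr)_+\Bigr\}.
\]
Since the Dirichlet integral is conformally invariant, and $Y$ takes almost every value at
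most once, we have $\int_\Omega|d\chi|^2dA\le2\pi/\log R$.
By \eqref{eq:diverge}, the function $\psi:=(a-x)_+\chi^2$ vanishes outside a compact
subset of $S$. So \eqref{eq:weak} with $l=x$ gives
\[
  \int_{\Omega_a}\chi^2|dx|^2\,dA
   =2\int_{\Omega_a}(a-x)\,\chi\,\langle dx,d\chi\rangle\,dA .
\]
By the Cauchy-Schwarz inequality,
\[
  \int_{\Omega_a}\chi^2|dx|^2\,dA\le4a^2\int_\Omega|d\chi|^2\,dA
  \le\frac{8\pi a^2}{\log R}.
\]
Letting $R\to\infty$, we get $dx=0$ on $\Omega_a$, which is absurd.
This proves Theorem~\ref{thm:graph}. \qed

\appendix
\section{Two lemmas used in the proofs}
The first lemma is used in Section~\ref{sec:proof}. We set
\[
   K:=\{z\in\C\,;\,|z|\ge2,\ \pi/8\le\arg z\le7\pi/8\}.
\]

\begin{lemma}\label{lem:disc}
 Let $E_0$ be holomorphic on a neighborhood of $\overline{\HH}$, with $\Im E_0>0$ and
 $E_0=O(\log(2+|z|))$ on $\overline{\HH}$.
 Let $A\subset\R$ be a closed discrete set which meets every interval of some fixed
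 length. Then there is a meromorphic function $E$ on $\C$ such that
 \begin{enumerate}
  \item the poles of $E$ are simple, and are exactly the points of $A$,
  \item $\Im E>0$ on $\HH$, and $E$ is real with $E'>0$ on $\R\setminus A$,
  \item $E-E_0=O(|z|^{-1}\log|z|)$ on $K$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 By the growth assumption, the Nevanlinna representation of $E_0$ has no linear term:
 \[
   E_0(z)=C+\frac1\pi\int_{\R}
     \Bigl(\frac1{\xi-z}-\frac\xi{1+\xi^2}\Bigr)\Im E_0(\xi)\,d\xi\qquad(C\in\R).
 \]
 Let $[\xi]$ be the largest element of $A$ not exceeding $\xi$.
 We define $E$ by the same formula, with $1/(\xi-z)$ replaced by $1/([\xi]-z)$.
 Since $\xi-[\xi]$ is bounded, the integral converges locally uniformly on
 $\C\setminus A$. It is a sum of terms $m_a/(a-z)+C_a$ $(a\in A)$ with $m_a>0$ and
 $C_a\in\R$, which gives (1) and (2). For $z\in K$,
 \[
   |E(z)-E_0(z)|\le\text{const}\cdot\int_{\R}\frac{\log(2+|\xi|)}{\xi^2+|z|^2}\,d\xi,
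 \]
 which gives (3).
\end{proof}

The second lemma is used in Section~\ref{sec:obst}.

\begin{lemma}\label{lem:lift}
 Let $F\colon M\to\R^3_1$ be a proper immersion, $T$ a convex subset of a Euclidean
 space, and $\Psi\colon\overline T\to\R^3_1$ a continuous map.
 Then every continuous lift $T\to M$ of $\Psi|_T$ extends to a continuous lift of $\Psi$.
\end{lemma}
\begin{proof}
 Let $z\in\overline T$. The fiber $F^{-1}(\Psi(z))$ is finite. Take arbitrarily small
 disjoint neighborhoods of its points. By properness, their union contains the inverse
 image of a neighborhood of $\Psi(z)$. The intersection of $T$ with a small ball around $z$
 is connected, so it lifts into just one of them. Hence the lift has a limit at $z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AUY1}
 S. Akamine, M. Umehara and K. Yamada,
 {\it Space-like maximal surfaces containing entire null lines in Lorentz-Minkowski
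 $3$-space}, Proc. Japan Acad. Ser. A {\bf 95} (2019); arXiv:1907.00739.
\bibitem{AUY2}
 S. Akamine, M. Umehara and K. Yamada,
 {\it Improvement of the Bernstein-type theorem for space-like zero mean curvature graphs
 in Lorentz-Minkowski space using fluid mechanical duality},
 Proc. Amer. Math. Soc. Ser. B {\bf 7} (2020); arXiv:1904.08046.
\bibitem{FL}
 I. Fern\'andez and F. J. L\'opez,
 {\it On the uniqueness of the helicoid and Enneper's surface in the Lorentz-Minkowski
 space $\R^3_1$}, Trans. Amer. Math. Soc. {\bf 363} (2011), 4603--4650.
\bibitem{FKKRUY}
 S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada,
 {\it Entire zero mean curvature graphs of mixed type in Lorentz-Minkowski $3$-space},
 Q. J. Math. {\bf 67} (2016), 801--837.
\bibitem{CR}
 S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, H. Takahashi, M. Umehara,
 K. Yamada and S.-D. Yang,
 {\it Zero mean curvature surfaces in $\boldsymbol L^3$ containing a light-like line},
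 C. R. Math. Acad. Sci. Paris {\bf 350} (2012), 975--978.
\bibitem{OJM}
 S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, M. Umehara, K. Yamada and
 S.-D. Yang,
 {\it Zero mean curvature surfaces in Lorentz-Minkowski $3$-space which change type across
 a light-like line}, Osaka J. Math. {\bf 52} (2015), 285--297; arXiv:1211.4912.
\bibitem{fluid}
 S. Fujimori, Y. W. Kim, S.-E. Koh, W. Rossman, H. Shin, M. Umehara, K. Yamada and
 S.-D. Yang,
 {\it Zero mean curvature surfaces in Lorentz-Minkowski $3$-space and $2$-dimensional fluid
 mechanics}, Math. J. Okayama Univ. {\bf 57} (2015), 173--200.
\bibitem{G}
 C. H. Gu, {\it The extremal surfaces in the $3$-dimensional Minkowski space},
 Acta Math. Sinica (N.S.) {\bf 1} (1985), 173--180.
\bibitem{HK}
 K. Hashimoto and S. Kato,
 {\it Bicomplex extensions of zero mean curvature surfaces in $\R^{2,1}$ and $\R^{2,2}$},
 J. Geom. Phys. {\bf 138} (2019), 223--240.
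\bibitem{Kl}
 V. A. Klyachin, {\it Zero mean curvature surfaces of mixed type in Minkowski space},
 Izv. Math. {\bf 67} (2003), 209--224.
\bibitem{K}
 O. Kobayashi, {\it Maximal surfaces in the $3$-dimensional Minkowski space $L^3$},
 Tokyo J. Math. {\bf 6} (1983), 297--309.
\bibitem{KU}
 T. Komatsu and M. Umehara,
 {\it Examples of entire zero-mean curvature graphs of mixed-type in Lorentz-Minkowski space
 via Konderak's formulas}, arXiv:2505.21869.
\bibitem{UY}
 M. Umehara and K. Yamada,
 {\it Surfaces with light-like points in Lorentz-Minkowski $3$-space with applications},
 in: Lorentzian Geometry and Related Topics, Springer Proc. Math. Stat. {\bf 211} (2017),
 253--273.
\bibitem{Va}
 F. A. Valentine, {\it Convex Sets}, McGraw-Hill, New York, 1964.
\bibitem{Wa}
 W. Wasow, {\it Asymptotic Expansions for Ordinary Differential Equations},
 Interscience, New York, 1965.
\end{thebibliography}
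\end{document}
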